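\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\bPhi}{\overline{\Phi}}

\begin{document}
\title[The laggard exponent]{The laggard exponent and other ordering exponents of many Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability that a given one of $N$ independent Brownian particles does not take the lead before time $t$ decays as a power of $t$. We prove that the exponent is asymptotic to $\kappa N^{-1}\ln N$, where $\kappa$ is twice the rate at which new leaders appear in the Brown--Resnick system, and that $12/\pi^2\le\kappa\le12/7$. This disproves the value $\kappa=1$ predicted by ben-Avraham, Johnson, Monaco, Krapivsky and Redner. We then prove the scaling law for rank exponents conjectured by Ben-Naim and Krapivsky and find its exact range of validity. We also identify the limits of the exponents for the inversion number and for order statistics, and disprove the formula conjectured by Ben-Naim for the first of these limits. The results hold for random walks with bounded steps as well.
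\end{abstract}

\maketitle

\section{Introduction, main results and discussion}
Let $B(t)=(B_1(t),\ldots,B_N(t))$, $N\ge3$, be the positions of $N$ independent standard Brownian particles on the line. For an open cone $K\subset\R^N$ and $x\in K$ put
$$
\tau_x:=\inf\{t\ge0:x+B(t)\notin K\}.
$$
We are interested in the cones
\begin{align*}
R_{N,k}&:=\bigl\{x:\#\{j:x_j>x_1\}\ge k\bigr\},&&1\le k\le N-1,\\
I_{N,m}&:=\bigl\{x:\#\{(i,j):i<j,\ x_i\ge x_j\}<m\bigr\},&&1\le m\le N(N-1)/2,\\
O_{N,m}&:=\bigl\{x:\#\{i:x_i\le0\}<m\bigr\},&&1\le m\le N.
\end{align*}
Staying in them means, respectively, that the first particle is never one of the $k$ leaders, that the number of inversions remains below $m$, and that the $m$-th particle from the left remains positive.

Each of these cones satisfies
\begin{equation}\label{shift}
K+\cC\subset K
\end{equation}
for a closed convex cone $\cC$ with non-empty interior. One can take $\{v:v_1=\min_jv_j\}$, $\{v:v_1\le\ldots\le v_N\}$ and $[0,\infty)^N$, respectively. Hence $K$ contains the interior of $\cC$, is connected, and satisfies the exterior cone condition. By the results of DeBlassie \cite{DeB87} and of Ba\~nuelos and Smits \cite{BS97},
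\begin{equation}\label{tail}
\pr(\tau_x>t)\sim u(x)t^{-\theta(K)},\quad t\to\infty,
\end{equation}
where $u$ is positive and harmonic in $K$, vanishes on $\partial K$, and is homogeneous of degree $2\theta(K)$. The exponents $\theta(K)$ are known only in a few special cases. Our aim is to determine their behaviour as $N\to\infty$, for which several predictions have been made in the physics literature \cite{bA03,BN10,BK10,BK14}.

We first recall the variational description of $\theta(K)$. Let $\mu$ be the standard Gaussian measure, let $\|\cdot\|$ be the norm in $L^2(\mu)$, and put $\cE(f):=\frac12\|\nabla f\|^2$. This is the Dirichlet form of the stationary Ornstein--Uhlenbeck process $U(s):=e^{-s/2}B(e^s)$. For a non-empty open set $D$, in any dimension, define
\begin{equation}\label{var}
\sigma_D:=\inf\{s\ge0:U(s)\notin D\},\qquad
\theta(D):=\inf_{0\ne\psi\in C_c^\infty(D)}\frac{\cE(\psi)}{\|\psi\|^2}.
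\end{equation}
The process killed at $\sigma_D$ has a self-adjoint generator $-A_D$, whose form is the closure of $\cE$ on $C_c^\infty(D)$; see \cite[Section 4.4]{FOT}. The form domain contains all bounded Lipschitz functions vanishing outside $D$, so these may be used in \eqref{var}. The resolvent of $A_D$ is compact, and $\theta(D)$ is its lowest eigenvalue, with a non-negative eigenfunction. In particular,
\begin{equation}\label{spec}
\pr(\sigma_D>s)\le e^{-\theta(D)s}.
\end{equation}
For our cones the two meanings of $\theta(K)$ agree, because the function $u$ in \eqref{tail} is a positive eigenfunction of $A_K=\frac12(x\cdot\nabla-\Delta)$.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\bPhi:=1-\Phi$. Put
$$
\lambda(a):=\theta\bigl((-\infty,a)\bigr),\quad a\in\R.
$$
This is the smallest root $\lambda$ of $\mathsf D_{2\lambda}(-a)=0$, where $\mathsf D_\nu$ is the parabolic cylinder function. For example, $\lambda(0)=1/2$. The Gaussian Faber--Krahn inequality \cite{Ehr84,BCF07} states that
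\begin{equation}\label{FK}
\theta(D)\ge\lambda(a)\quad\text{if }\mu(D)=\Phi(a).
\end{equation}
The \emph{cone approximation} of Ben-Naim and Krapivsky replaces $K$ by a circular cone with the same solid angle. For $N\to\infty$ it amounts to treating \eqref{FK} as an equality.

We begin with the rank exponents
$$
\gamma_{N,k}:=\theta(R_{N,k}).
$$
The smallest of them, $\gamma_{N,1}$, is called the laggard exponent. Let $\Gamma_1<\Gamma_2<\ldots$ be the points of a unit rate Poisson process on $(0,\infty)$, and let $W_0,W_1,\ldots$ be Brownian motions, independent of each other and of the $\Gamma_j$. The particles $-\ln\Gamma_j+W_j(t)$, $j\ge1$, form, up to a common drift, the system of Brown and Resnick \cite{BR77}. Denote by $H_k(T)$ the expected number of these particles which are among the $k$ rightmost ones at some time in $[0,T]$.

\begin{theorem}\label{t.lag}
For every fixed $k\ge1$ the limit $\kappa_k:=\frac2k\lim_{T\to\infty}H_k(T)/T$ exists, and
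\begin{equation}\label{lag.asym}
\gamma_{N,k}\sim\kappa_k\,\frac{k\ln N}{N},\quad N\to\infty.
\end{equation}
Moreover,
\begin{equation}\label{lag.low}
\kappa_k\ge\frac{2}{1+k\sum_{j>k}j^{-2}}>1
\end{equation}
and
\begin{equation}\label{lag.up}
\kappa_k\le2,\qquad\kappa_1\le\frac{12}7.
\end{equation}
In particular, $1.21<12/\pi^2\le\kappa_1\le12/7<1.72$.
\end{theorem}

The laggard problem was studied by ben-Avraham, Johnson, Monaco, Krapivsky and Redner \cite{bA03}. They computed $\gamma_{3,1}=3/8$ and predicted that $\gamma_{N,1}\sim N^{-1}\ln N$. The cone approximation leads to the same formula \cite{BK10}. Theorem \ref{t.lag} shows that the predicted order is right and that the predicted constant is not. The only rigorous estimate for large $N$ that we know of is the Faber--Krahn lower bound, which is pointed out in \cite{BK14}.

More is known about $\gamma_{N,N-1}$, which by symmetry is the exponent for a leader to keep the lead. Kesten \cite{Kes92} showed that it is of order $\ln N$, and Li and Shao \cite{LS02} proved that $\gamma_{N,N-1}\sim\frac14\ln N$. Biroli \cite{Bir26} has recently derived an exact equation for $\gamma_{4,3}$, and notes that his method does not cover the laggard.

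\begin{remark}
The argument in \cite{bA03} replaces the position of the leader by a deterministic curve. However, in terms of $U$, an attempt to overtake the leader takes place on the space scale $(\ln N)^{-1/2}$ and the time scale $(\ln N)^{-1}$, and the leader fluctuates on exactly these scales. This is the origin of $\kappa_k$, which is a constant of the type introduced by Pickands \cite{Pic69}. We do not have a closed form for it.
\hfill$\diamond$
\end{remark}

\vspace{12pt}

Next we let $k$ depend on $N$. Since $\mu(R_{N,k})=1-k/N$, the cone approximation for $\gamma_{N,k}$ is $\lambda(a_{N,k})$, where
$$
\bPhi(a_{N,k})=k/N.
$$

\begin{theorem}\label{t.rank}
Let $N\to\infty$ and $1\le k=k(N)\le N-1$. Then
$$
\frac{\gamma_{N,k}}{\lambda(a_{N,k})}\to1\quad\text{if and only if}\quad k\to\infty.
$$
In particular, if $(N-k)/N\to v\in(0,1)$, then $\gamma_{N,k}$ converges to the smallest root $\gamma$ of $\mathsf D_{2\gamma}\bigl(\sqrt2\,{\rm erfc}^{-1}(2v)\bigr)=0$.
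\end{theorem}

The last statement was conjectured by Ben-Naim and Krapivsky \cite{BK10,BK14} on the basis of simulations. For $k=N-1$ Theorem \ref{t.rank} reduces to the result of Li and Shao. Theorems \ref{t.lag} and \ref{t.rank} together give the first order asymptotics of all the rank exponents.

\vspace{12pt}

For the other two families the limits are persistence exponents of Gaussian processes. Let $X_{\rm inv}$ and $X_{\rm ord}$ be continuous centred stationary Gaussian processes with covariance functions
$$
r_{\rm inv}(s):=\frac6\pi\arcsin\frac{e^{-|s|/2}}2,\qquad
r_{\rm ord}(s):=\frac2\pi\arcsin e^{-|s|/2}.
$$

\begin{theorem}\label{t.gauss}
For every $z\in\R$ the limits
$$
\beta_*(z):=-\lim_{T\to\infty}\frac1T\ln\pr\Bigl(\max_{0\le s\le T}X_*(s)<z\Bigr),\quad *\in\{{\rm inv},{\rm ord}\},
$$
exist and are finite. As $N\to\infty$,
\begin{equation}\label{gauss.conv}
\begin{aligned}
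\theta(I_{N,m})&\to\beta_{\rm inv}(z)&&\text{if }\ 6N^{-3/2}(m-N^2/4)\to z,\\
\theta(O_{N,m})&\to\beta_{\rm ord}(z)&&\text{if }\ 2N^{-1/2}(m-N/2)\to z.
\end{aligned}
\end{equation}
Furthermore, for every $z$,
\begin{equation}\label{gauss.bounds}
\lambda(z)<\beta_{\rm inv}(z)\le\frac{2\sqrt3}{\pi}\lambda(z),\qquad\lambda(z)<\beta_{\rm ord}(z),
\end{equation}
and $0.515<\beta_{\rm inv}(0)<0.552$.
\end{theorem}

The existence of the limits in \eqref{gauss.conv} was predicted in \cite{BN10} and \cite{BK10}, respectively. For order statistics the simulations in \cite{BK10} already indicate that the limit differs from $\lambda$. For inversions Ben-Naim \cite{BN10} conjectured that the limit equals $\lambda(z)$; see also \cite{BK14}. By \eqref{gauss.bounds} this is false for every $z$. Since $2\sqrt3/\pi<1.11$, the two functions are uniformly close in ratio, which is consistent with the good numerical agreement reported there.

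The process $X_{\rm ord}$ is, up to a constant factor, the Lamperti transform of the limit of the median found by Swanson \cite{Swa07}. A functional limit theorem alone does not give \eqref{gauss.conv}, because the limits $N\to\infty$ and $t\to\infty$ have to be interchanged. For sequences of Gaussian processes this can be done by the continuity theorem of Dembo and Mukherjee \cite{DM15}. Our processes are not Gaussian, and we use instead an estimate which does not depend on the dimension, see Lemma \ref{l.hyper}.

\vspace{12pt}

The predictions discussed above were formulated for random walks. The following result shows that their exponents are the Brownian ones.

\begin{theorem}\label{t.rw}
Let $K$ be one of the cones $R_{N,k}$, $I_{N,m}$, $O_{N,m}$. Let $S(n)$ be a random walk in $\R^N$ with bounded centred steps, whose covariance matrix is a positive multiple of the identity. If $x\in K$ and ${\rm dist}(x,\partial K)$ is large enough, then
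$$
\pr\bigl(x+S(j)\in K\text{ for all }j\le n\bigr)=n^{-\theta(K)+o(1)},\quad n\to\infty.
$$
\end{theorem}

This covers $N$ simple random walks which move simultaneously, and also the dynamics in which one randomly chosen walk moves at each step. Denisov and Wachtel \cite{DW15} obtained exact asymptotics for convex cones and for smooth starlike cones. Our cones are in general neither convex nor smooth. For the exponent, however, it suffices to compare the walk with two shifted Brownian motions, a technique that we take from \cite{DW15} and from Duraj and Wachtel \cite{DuW20}.

\section{The laggard exponent: proof of Theorem \ref{t.lag}}
We write $Y_1\ge\ldots\ge Y_{N-1}$ for the numbers $x_2,\ldots,x_N$ in decreasing order, and regard them as random variables under $\mu$. Thus $R_{N,k}=\{x_1<Y_k\}$. We shall use the fact that $h:=\varphi/\bPhi$ is increasing and that $h(x)\sim x$ as $x\to\infty$.

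\subsection{Two lemmas}
For large $a$ fix a smooth function $\chi=\chi_a:\R\to[0,1]$ such that
$$
\chi=0\text{ on }(-\infty,a-2\sqrt a],\qquad\chi=1\text{ on }[a-\sqrt a,\infty),\qquad|\chi'|\le2/\sqrt a.
$$

\begin{lemma}\label{l.cut}
Let $(D,a)$ run through a sequence in which $D$ is an open set of arbitrary dimension, $0<\theta(D)\to0$ and $a\to\infty$. Then there exist $\psi\in C_c^\infty(D)$ such that $g(x):=\chi(x_1)(1-\psi(x))$ satisfies
$$
\cE(g)\le(1+o(1))\theta(D),\qquad\|g\|^2\le(8+o(1))\frac{\theta(D)}{a^2}.
$$
\end{lemma}
\begin{proof}
Choose $\psi_0\in C_c^\infty(D)$ with $\|\psi_0\|=1$ and $\cE(\psi_0)\sim\theta(D)$. By the Gaussian Poincar\'e inequality, $1\ge(\int\psi_0d\mu)^2\ge1-2\cE(\psi_0)\to1$. Put $\psi:=\psi_0/\int\psi_0d\mu$ and $f:=1-\psi$. Then $\cE(f)\sim\theta(D)$. Since $\int fd\mu=0$, we also have $\|f\|\le\|\nabla f\|$. Hence
$$
\|\nabla g\|\le\|\nabla f\|+2a^{-1/2}\|f\|\le(1+2a^{-1/2})\|\nabla f\|,
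$$
which is the first bound. Gaussian integration by parts gives
$$
(a-2\sqrt a)\|g\|^2\le\int x_1g^2d\mu=2\int g\,\partial_1g\,d\mu\le2\|g\|\,\|\nabla g\|,
$$
and the second bound follows.
\end{proof}

\begin{lemma}\label{l.ui}
Let $\eta_N=b_N(Y_{j_N}-a_N)$ with $b_N>0$. Assume that $\eta_N$ converges in law either to $0$ or to $c-\ln\Gamma_j$ for some $c\in\R$, $j\ge1$. Then $\limsup_N\E e^{-2\eta_N}<\infty$.
\end{lemma}
\begin{proof}
The density of $Y_i$ is proportional to $\Phi^{N-1-i}\bPhi^{\,i-1}\varphi$, which is log-concave. Therefore the distribution function $F_N$ of $\eta_N$ is log-concave. In both cases the limiting distribution function $F$ has continuity points $y-1$ and $y$ with $F(y-1)<e^{-3}F(y)$: take $y=1/2$ in the first case and $y$ very negative in the second. The same inequality holds for $F_N$ when $N$ is large. By log-concavity, $F_N(y-t)\le e^{-3t}$ for all $t\ge1$, and the claim follows.
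\end{proof}

\subsection{Proof of \eqref{lag.asym}}
Fix $k$ and put
$$
a:=a_{N,k},\quad b:=h(a),\quad D:=R_{N,k},\quad D':=D\cup\{x_1<a-\sqrt a\}.
$$
Then $a^2\sim b^2\sim2\ln N$. We shall prove below that, for every $T>0$,
\begin{equation}\label{window}
N\pr(\sigma_D\le T/b^2)\to H_k(T)<\infty\quad\text{and}\quad N\pr(\sigma_{D'}\le T/b^2)\to H_k(T).
\end{equation}
By stationarity, $s\mapsto\pr(\sigma_D\le s)$ is subadditive. So $H_k$ is subadditive and non-decreasing, and
$$
c_k:=\lim_{T\to\infty}\frac{H_k(T)}T=\inf_{T>0}\frac{H_k(T)}T
$$
exists. From \eqref{spec} and \eqref{window} we get
$$
\gamma_{N,k}\,T/b^2\le-\ln\pr(\sigma_D>T/b^2)\sim H_k(T)/N.
$$
Consequently,
\begin{equation}\label{limsup}
\limsup_{N\to\infty}N\gamma_{N,k}/b^2\le c_k.
\end{equation}

In particular $\gamma_{N,k}\to0$, while $\gamma_{N,k}>0$ by \eqref{FK}. So Lemma \ref{l.cut} applies to $(D,a)$. The function $g$ from that lemma equals $1$ outside $D'$. Hence, for $\alpha>0$, the function $f:=(1-g)/\alpha$ belongs to the form domain of $A_{D'}$. The variational formula for the resolvent gives
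\begin{align*}
\frac{1-\E e^{-\alpha\sigma_{D'}}}{\alpha}=\bigl\langle1,(\alpha+A_{D'})^{-1}1\bigr\rangle
&\ge2\int fd\mu-\alpha\|f\|^2-\cE(f)\\
&=\frac{1-\|g\|^2}\alpha-\frac{\cE(g)}{\alpha^2}.
\end{align*}
Taking $\alpha=\varepsilon b^2$ with a fixed $\varepsilon>0$, we obtain
$$
\varepsilon b^2\,\E e^{-\alpha\sigma_{D'}}\le\cE(g)+\alpha\|g\|^2\le(1+8\varepsilon+o(1))\gamma_{N,k}.
$$
On the other hand, by Fatou's lemma and \eqref{window},
\begin{align*}
\liminf_{N\to\infty}N\E e^{-\alpha\sigma_{D'}}
&=\liminf_{N\to\infty}\int_0^\infty e^{-t}N\pr(\sigma_{D'}\le t/\alpha)\,dt\\
&\ge\int_0^\infty e^{-t}H_k(t/\varepsilon)\,dt\ge\frac{c_k}\varepsilon.
\end{align*}
Thus $\liminf N\gamma_{N,k}/b^2\ge c_k/(1+8\varepsilon)$. Letting $\varepsilon\to0$ and using \eqref{limsup}, we find that $N\gamma_{N,k}/\ln N\to2c_k=k\kappa_k$. This is \eqref{lag.asym}, since $\kappa_k>0$ by the next subsection.

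We now prove \eqref{window}. Label the particles $2,\ldots,N$ by $j=1,\ldots,N-1$ in decreasing order of their positions at time $1$, and give the first particle the label $0$. The position of particle $j$ at time $1+t/b^2$ can be written as
$$
a+\bigl(y_j^N+W_j(t)\bigr)/b.
$$
The interval $0\le s\le T/b^2$ for $U$ corresponds to $0\le t\le T_N:=b^2(e^{T/b^2}-1)$, and $T_N\to T$. Put
$$
\Psi_N(y):=\frac Nk\bPhi(a+y/b)=\exp\Bigl\{-\int_0^y\frac{h(a+v/b)}{h(a)}\,dv\Bigr\}.
$$
Then $\Psi_N(y)\le e^{-y}$ for all real $y$, and $\Psi_N(y)\to e^{-y}$ locally uniformly. By the usual representation of uniform order statistics we may assume that
$$
\bPhi(a+y_j^N/b)=\Gamma_j/\Gamma_N,\quad1\le j\le N-1.
$$
It follows that, almost surely,
\begin{equation}\label{coupling}
y_j^N\to y_j:=\ln(k/\Gamma_j)\quad\text{and}\quad y_j^N\le y_j+\ln(\Gamma_N/N).
\end{equation}
Let $M^N(t)$ be the $k$-th largest of $y_j^N+W_j(t)$, $1\le j<N$, and let $M(t)$ be the $k$-th largest of $y_j+W_j(t)$, $j\ge1$. Almost surely $\max_{t\le T+1}W_j(t)=O(\sqrt{\ln j})$ and $y_j\sim-\ln j$ as $j\to\infty$. By \eqref{coupling}, the functions $M^N$ and $M$ are therefore determined on $[0,T+1]$ by a finite set of indices which does not depend on $N$. So $M^N\to M$ uniformly on this interval, and
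$$
y_*^N:=\min_{t\le T_N}\bigl(M^N(t)-W_0(t)\bigr)\to y_*:=\min_{t\le T}\bigl(M(t)-W_0(t)\bigr)\quad\text{a.s.}
$$
The event $\{\sigma_D\le T/b^2\}$ equals $\{y_0^N\ge y_*^N\}$, and $y_0^N$ is independent of all the other variables. Hence
$$
N\pr(\sigma_D\le T/b^2)=k\,\E\Psi_N(y_*^N).
$$
For large $N$,
$$
\Psi_N(y_*^N)\le e^{-y_*^N}\le e^{-y_k^N}\exp\Bigl\{\max_{1\le j\le k}\max_{t\le T+1}\bigl(W_0(t)-W_j(t)\bigr)\Bigr\}.
$$
The two factors on the right are independent and bounded in $L^2$, the first one by Lemma \ref{l.ui}. Therefore $k\,\E\Psi_N(y_*^N)\to k\,\E e^{-y_*}<\infty$. The points $y_j$ form a Poisson process with intensity $ke^{-y}dy$, and a common shift of the particles does not change $H_k$. So the Mecke formula gives
$$
H_k(T)=\int_\R ke^{-y}\pr(y\ge y_*)\,dy=k\,\E e^{-y_*}.
$$
This proves the first part of \eqref{window}.

The event $G_N:=\{\min_{t\le T_N}M^N(t)\ge-b\}$ does not depend on $y_0^N$, and $\pr(G_N)\to1$. On $G_N\cap\{\sigma_D\le T/b^2\}$ we have
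$$
U_1(\sigma_D)\ge e^{-T/(2b^2)}(a-1)\ge a-\sqrt a
$$
for large $N$, and then $\sigma_{D'}=\sigma_D$. Thus
$$
k\,\E[\Psi_N(y_*^N);G_N]\le N\pr(\sigma_{D'}\le T/b^2)\le N\pr(\sigma_D\le T/b^2),
$$
and the second part of \eqref{window} follows from the same $L^2$ bound.

\subsection{Proof of \eqref{lag.low}}
We bound $\cE(g)$ from below, for the same function $g$ as above. The argument is a version of Thomson's principle. We construct two different flows, each of which alone yields $\kappa_k\ge1$, and then add them.

Under $\mu$ the variables $\xi_i:=-\ln\bPhi(x_i)$ are independent and standard exponential. Define $G(\xi):=g(x)$ and $\widetilde\chi(\xi_1):=\chi(x_1)$. The function $G$ is smooth and bounded on $[0,\infty)^N$, has a bounded gradient, and vanishes for $\xi_1=0$. Moreover, $G(\xi)=\widetilde\chi(\xi_1)$ whenever fewer than $k$ coordinates exceed $\xi_1$. We have $\partial_ig=h(x_i)\partial_iG$, and $\nabla g=0$ for $x_1<a-2\sqrt a$. Since $h$ is increasing,
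\begin{equation}\label{flow.1}
2\cE(g)\ge h^2(a-2\sqrt a)\,\E\sum_{i:\,\xi_i\ge\xi_1}(\partial_iG(\xi))^2.
\end{equation}

Let $Z_1\ge\ldots\ge Z_N$ be the order statistics of $\xi_1,\ldots,\xi_N$, and put $Z_{N+1}:=0$. The spacings $\Delta_i:=Z_i-Z_{i+1}$ are independent, and $\Delta_i$ is exponential with mean $1/i$. The permutation which orders the $\xi_i$ is uniform and independent of $Z$. Let $G_j(z)$ be the average of $G(z_{\pi(1)},\ldots,z_{\pi(N)})$ over all permutations $\pi$ with $\pi(1)=j$, and put
$$
J:=\sum_{j=k+1}^N\sum_{i=1}^j\E(\partial_iG_j(Z))^2.
$$
By Jensen's inequality the expectation in \eqref{flow.1} is at least $J/N$. Since $h^2(a-2\sqrt a)\sim2\ln N$, Lemma \ref{l.cut} gives
\begin{equation}\label{flow.2}
\gamma_{N,k}\ge(1+o(1))\frac{\ln N}N\,J.
\end{equation}

\emph{First flow.} Let $p_j:=\E[G_j(Z)\,|\,\Delta_j=0]$. Here we set $\Delta_j=0$ and integrate over the other spacings. Then $p_N=0$. Furthermore, $p_k=\E\widetilde\chi(Z_{k+1})\to1$, because $N\bPhi(a-\sqrt a)\to\infty$. As $G_{j-1}=G_j$ on $\{z_{j-1}=z_j\}$, we also have $p_{j-1}=\E[G_j(Z)\,|\,\Delta_{j-1}=0]$.

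For a bounded smooth $f$ with bounded derivative, $f(0)=\E f(\Delta_i)-i^{-1}\E f'(\Delta_i)$. Also, $\partial/\partial\Delta_i=\partial_1+\ldots+\partial_i$. Applying this to $G_j$ with $i=j-1$ and with $i=j$, we get
$$
p_{j-1}-p_j=\E[v_j\cdot\nabla G_j(Z)],\qquad
v_j:=\frac{\mathbf e_j}j-\frac{\mathbf e_1+\ldots+\mathbf e_{j-1}}{j(j-1)},
$$
where $\mathbf e_i$ are the coordinate vectors. Summation over $j$ yields
\begin{equation}\label{flow.3}
\sum_{j=k+1}^N\E[v_j\cdot\nabla G_j(Z)]=p_k\to1.
\end{equation}

\emph{Second flow.} Let $\zeta$ be the $k$-th largest of $\xi_2,\ldots,\xi_N$. Integrating over $\xi_1$ first, we have
$$
\E\bigl[e^{\xi_1-\zeta}\partial_1G(\xi);\xi_1<\zeta\bigr]=\E\bigl[e^{-\zeta}\widetilde\chi(\zeta)\bigr]\sim\frac kN.
$$
Indeed, $e^{-\zeta}$ is the $k$-th smallest of $N-1$ uniform variables, so it has mean $k/N$ and second moment $O(N^{-2})$, while $\pr(\widetilde\chi(\zeta)=1)\to1$. If $\xi_1=Z_j$ with $j>k$, then $\zeta=Z_k$. Therefore
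\begin{equation}\label{flow.4}
\sum_{j=k+1}^N\E[w_j\cdot\nabla G_j(Z)]\to1,\qquad w_j:=\frac1ke^{Z_j-Z_k}\mathbf e_j.
\end{equation}

Only the first $j$ coordinates of $v_j$ and $w_j$ can be non-zero. Adding \eqref{flow.3} and \eqref{flow.4} and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{flow.5}
4+o(1)\le J\sum_{j=k+1}^N\E|v_j+w_j|^2.
\end{equation}
Since $Z_k-Z_j=\Delta_k+\ldots+\Delta_{j-1}$,
$$
\E e^{Z_j-Z_k}=\prod_{i=k}^{j-1}\frac i{i+1}=\frac kj,\qquad
\E e^{2(Z_j-Z_k)}=\prod_{i=k}^{j-1}\frac i{i+2}=\frac{k(k+1)}{j(j+1)}.
$$
Hence
$$
|v_j|^2=\frac1{j(j-1)},\qquad\E|w_j|^2=\frac{k+1}{kj(j+1)},\qquad\E[v_j\cdot w_j]=\frac1{j^2}.
$$
The sum in \eqref{flow.5} is thus at most $2/k+2\sum_{j>k}j^{-2}$. Together with \eqref{flow.2} this gives the first inequality in \eqref{lag.low}. The second one holds because $\sum_{j>k}j^{-2}<1/k$.

\subsection{Proof of \eqref{lag.up}}
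For later use we first allow $k$ and $l\ge1$ to depend on $N$, with $k+l=o(N)$. Then $a=a_{N,k}\to\infty$. Put
$$
Q:=\frac{Y_k+\ldots+Y_{k+l-1}}l,\qquad\psi(x):=\bigl(1-e^{a(x_1-Q)}\bigr)_+.
$$
The function $\psi$ is bounded and Lipschitz, and it vanishes outside $R_{N,k}$ because $Q\le Y_k$. Since $Q\to\infty$ in probability, $\|\psi\|\to1$. We have $|\nabla Q|^2=1/l$ almost everywhere, and
\begin{equation}\label{tangent}
\varphi(x)\le\varphi(a)e^{-a(x-a)},\quad x\in\R.
\end{equation}
Therefore
$$
\cE(\psi)=\frac{a^2}2\Bigl(1+\frac1l\Bigr)\E\int_{-\infty}^Qe^{2a(x-Q)}\varphi(x)\,dx
\le\frac{a\varphi(a)}2\Bigl(1+\frac1l\Bigr)\E e^{-a(Q-a)}.
$$
As $Q\ge Y_{k+l-1}$, we arrive at
\begin{equation}\label{test}
\gamma_{N,k}\le(1+o(1))\frac{a\varphi(a)}2\Bigl(1+\frac1l\Bigr)\E e^{-a(Y_{k+l-1}-a)}.
\end{equation}

Now let $k$ be fixed and $l=1$. Then $a\varphi(a)/2\sim kN^{-1}\ln N$. By \eqref{coupling}, the variables $\eta_j:=a(Y_j-a)$ converge jointly in law to $\ln(k/\Gamma_j)$. By Lemma \ref{l.ui}, the expectation in \eqref{test} tends to $\E\Gamma_k/k=1$. Hence $\kappa_k\le2$.

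For $k=1$ take instead $\psi=1-f$, where
$$
f(x):=\min\Bigl\{1,\ e^{\frac23a(x_1-Y_1)},\ e^{a(x_1-\frac23Y_1-\frac13Y_2)}\Bigr\}.
$$
Again $\psi=0$ outside $R_{N,1}$ and $\|\psi\|\to1$. For $Y_2<x_1<Y_1$ the second term is the smallest, and $|\nabla f|^2=\frac89a^2f^2$. For $x_1<Y_2$ the third term is the smallest, and $|\nabla f|^2=\frac{14}9a^2f^2$. Using \eqref{tangent} and substituting $y=a(x_1-a)$, we get
\begin{align*}
\frac{2\cE(\psi)}{a\varphi(a)}
&\le\E\Bigl[\frac89\int_{\eta_2}^{\eta_1}e^{(y-4\eta_1)/3}dy+\frac{14}9\int_{-\infty}^{\eta_2}e^{y-(4\eta_1+2\eta_2)/3}dy\Bigr]\\
&=\E\Bigl[\frac83e^{-\eta_1}-\frac{10}9e^{(\eta_2-4\eta_1)/3}\Bigr].
\end{align*}
Both exponentials in the last line are at most $e^{-\eta_1}$, so Lemma \ref{l.ui} allows us to pass to the limit. The ratio $\Gamma_1/\Gamma_2$ is uniform on $(0,1)$ and independent of $\Gamma_2$. Hence
$$
\kappa_1\le\frac83-\frac{10}9\E\bigl[\Gamma_1^{4/3}\Gamma_2^{-1/3}\bigr]=\frac83-\frac{10}9\cdot\frac67=\frac{12}7.
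$$
Theorem \ref{t.lag} is proved.

\section{The range of the cone approximation: proof of Theorem \ref{t.rank}}
\subsection{The half-line}
We need some well-known properties of the positive function $\lambda$, and include their short proofs. The function $\lambda$ is continuous, and
\begin{equation}\label{lambda}
\lambda(a)\sim\frac{a^2}8\quad\text{as }a\to-\infty,\qquad\lambda(a)\sim\frac{a\varphi(a)}2\quad\text{as }a\to\infty.
\end{equation}
After conjugation by $e^{-x^2/4}$ and a shift, $\lambda(a)$ becomes the lowest Dirichlet eigenvalue of $-\frac12\frac{d^2}{dx^2}+\frac18(x+a)^2-\frac14$ in $L^2((-\infty,0),dx)$. So $\lambda(a)-a^2/8$ is an infimum of affine functions of $a$. It is finite and concave, and hence continuous. For $a\le0$, the test function $\sin\pi x$ on $(-1,0)$ and the minimum of the potential give
$$
\frac{a^2}8-\frac14\le\lambda(a)\le\frac{(|a|+1)^2}8+\frac{\pi^2}2.
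$$

For $a\to\infty$, the test function $(1-e^{a(x-a)})_+$ in \eqref{var} and inequality \eqref{tangent} give $\lambda(a)\le(1+o(1))a\varphi(a)/2$. Now apply Lemma \ref{l.cut} to $D=(-\infty,a)$. The resulting function satisfies $g(0)=0$ and $g(a)=1$. By the Cauchy--Schwarz inequality,
$$
1\le2\cE(g)\int_0^a\frac{dx}{\varphi(x)}\le(1+o(1))\frac{2\lambda(a)}{a\varphi(a)}.
$$
This proves \eqref{lambda}.

\subsection{Proof of Theorem \ref{t.rank}}
Write $a=a_{N,k}$. If $k$ does not tend to infinity, then it is constant along a subsequence. Along this subsequence $\lambda(a)\sim kN^{-1}\ln N$ by \eqref{lambda}, and Theorem \ref{t.lag} gives $\gamma_{N,k}/\lambda(a)\to\kappa_k>1$.

Assume that $k\to\infty$. In view of \eqref{FK} we only have to show that $\gamma_{N,k}\le(1+o(1))\lambda(a)$. Passing to subsequences, we may suppose that $a\to a_\infty\in[-\infty,\infty]$.

Let first $a_\infty=\infty$, that is, $k=o(N)$. Take $l=\lceil\sqrt k\rceil$ in \eqref{test}. By the law of large numbers for uniform order statistics, $\bPhi(Y_{k+l-1})/\bPhi(a)\to1$ in probability. Since $\bPhi(a+y/a)/\bPhi(a)\to e^{-y}$ for every $y$, it follows that $a(Y_{k+l-1}-a)\to0$ in probability. By Lemma \ref{l.ui}, the expectation in \eqref{test} tends to $1$. The required bound now follows from \eqref{lambda}.

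Let now $a_\infty<\infty$. Put $n:=N-k=N\Phi(a)$ and fix $\varepsilon>0$. Let $w$ be equal to $1$ on $(-\infty,a-2\varepsilon]$, equal to $0$ on $[a-\varepsilon,\infty)$, and linear in between. Define
$$
V:=\frac1n\sum_{j=2}^Nw(x_j),\qquad\rho:=\frac{\Phi(a-\varepsilon)}{\Phi(a)}.
$$
Then $\E V\le\rho$ and $\E|\nabla V|^2\le\rho/(\varepsilon^2n)$. In particular, $\|(1-V)_+\|\ge1-\rho$.

Take $\psi(x)=\psi_1(x_1)(1-V)_+$ with $\psi_1\in C_c^\infty((-\infty,a-2\varepsilon))$. If $\psi(x)\ne0$, then $x_1<a-2\varepsilon$ and at most $n-1$ of the other coordinates lie in $(-\infty,a-2\varepsilon]$. So at least $k$ coordinates exceed $x_1$, and $x\in R_{N,k}$. The two factors of $\psi$ depend on different variables, so their Rayleigh quotients add up. Minimising over $\psi_1$, we get
$$
\gamma_{N,k}\le\lambda(a-2\varepsilon)+\frac{\rho}{2\varepsilon^2n(1-\rho)^2}.
$$
If $a_\infty=-\infty$, then $\rho\to0$, and $\lambda(a-2\varepsilon)\sim\lambda(a)\to\infty$ by \eqref{lambda}. If $a_\infty$ is finite, then $n\to\infty$ and $\rho$ stays away from $1$. Hence $\limsup\gamma_{N,k}\le\lambda(a_\infty-2\varepsilon)$, and we let $\varepsilon\to0$. In both cases the required bound follows.

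\section{Inversions and order statistics: proof of Theorem \ref{t.gauss}}
\subsection{A dimension-free estimate}
The next lemma is a converse to \eqref{spec}. It rests on the classical idea of bounding a ground state by hypercontractivity.

\begin{lemma}\label{l.hyper}
For every non-empty open set $D$, in any dimension, and all $T>0$, $q>2$,
$$
\theta(D)\,T\le-\ln\pr(\sigma_D>T)\le\frac q{q-2}\,\theta(D)\bigl(T+2\ln(q-1)\bigr).
$$
\end{lemma}
\begin{proof}
The first inequality is \eqref{spec}. Let $\theta=\theta(D)$, and let $\psi\ge0$ be a corresponding eigenfunction with $\|\psi\|=1$, extended by zero outside $D$. Let $P_s$ be the Ornstein--Uhlenbeck semigroup without killing. Then $e^{-\theta s}\psi=e^{-sA_D}\psi\le P_s\psi$. By Nelson's theorem \cite{Nel73}, $P_s$ is a contraction from $L^2(\mu)$ to $L^q(\mu)$ when $e^s=q-1$. Hence $\|\psi\|_{L^q(\mu)}\le(q-1)^\theta$. By H\"older's inequality,
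$$
e^{-\theta T}=\E\bigl[\psi(U(0))\psi(U(T));\sigma_D>T\bigr]\le(q-1)^{2\theta}\,\pr(\sigma_D>T)^{1-2/q}.
$$
Taking logarithms, we get the second inequality.
\end{proof}

\subsection{Proof of \eqref{gauss.conv}}
We treat both families together. We write $K_N$ for the cone, $X$ for the corresponding Gaussian process and $r$ for its covariance function. The Taylor expansion of $\arcsin$ gives
\begin{equation}\label{series}
r(s)=\sum_{n\text{ odd}}d_ne^{-n|s|/2},\qquad d_n\ge0,\quad\sum_nd_n=1.
\end{equation}
Here $d:=d_1$ equals $3/\pi$ for inversions and $2/\pi$ for order statistics. Define, respectively,
\begin{align*}
F_N(s)&:=\frac6{N^{3/2}}\sum_{i<j}\Bigl({\bf1}\{U_i(s)\ge U_j(s)\}-\frac12\Bigr),\\
F_N(s)&:=\frac2{N^{1/2}}\sum_i\Bigl({\bf1}\{U_i(s)\le0\}-\frac12\Bigr).
\end{align*}
Then $U(s)\in K_N$ if and only if $F_N(s)<z_N$, for a sequence $z_N\to z$. We shall show below that, for every $T>0$,
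\begin{equation}\label{fclt}
\sup_{0\le s\le T}F_N(s)\to\max_{0\le s\le T}X(s)\quad\text{in law.}
\end{equation}

By \eqref{series}, $X$ has the law of $\sqrt d\,U_1$ plus an independent continuous process. Since $U_1$ has full support in $C[0,T]$, the distribution function of $\max_{s\le T}X(s)$ is positive on $\R$. It is also log-concave, because Gaussian measures are log-concave. Therefore it is continuous, and \eqref{fclt} implies
$$
-\ln\pr(\sigma_{K_N}>T)\to\ell(T):=-\ln\pr\Bigl(\max_{0\le s\le T}X(s)<z\Bigr)<\infty.
$$
Lemma \ref{l.hyper} now gives
$$
\frac{(1-2/q)\,\ell(T)}{T+2\ln(q-1)}\le\liminf_{N\to\infty}\theta(K_N)\le\limsup_{N\to\infty}\theta(K_N)\le\frac{\ell(T)}T.
$$
Let $T\to\infty$, taking the upper limit on the left and the lower limit on the right, and then let $q\to\infty$. We conclude that $\ell(T)/T$ and $\theta(K_N)$ converge to the same finite limit.

We prove \eqref{fclt} first for inversions. For fixed $s$ the variables
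$$
{\bf1}\{U_i(s)\ge U_j(s)\}-\tfrac12-\Phi(U_i(s))+\Phi(U_j(s)),\quad i<j,
$$
are bounded and have conditional mean zero given $U_i(s)$ and given $U_j(s)$. Hence they are orthogonal, and
$$
F_N(s)=\frac6{N^{3/2}}\sum_{i=1}^N(N+1-2i)\Bigl(\Phi(U_i(s))-\frac12\Bigr)+O(N^{-1/2})\quad\text{in }L^2.
$$
We have $\sum_i(N+1-2i)^2\sim N^3/3$. Sheppard's formula for Gaussian quadrant probabilities gives $12\,{\rm Cov}(\Phi(U_1(0)),\Phi(U_1(s)))=r_{\rm inv}(s)$. By Lindeberg's theorem, the finite-dimensional distributions of $F_N$ converge to those of $X$.

For tightness, fix a time interval of length $\delta\ge N^{-2}$. By L\'evy's arcsine law, $U_i$ and $U_j$ meet in this interval with probability $\frac2\pi\arccos e^{-\delta/2}\le C\sqrt\delta$. Let $\omega_{ij}$ be a function of the paths $U_i,U_j$ such that $|\omega_{ij}|\le1$, and $\omega_{ij}=0$ unless the paths meet in the interval. Split the pairs $i<j$ into $N$ classes according to $i+j$ modulo $N$. The pairs in one class are disjoint, so the corresponding $\omega_{ij}$ are independent. Rosenthal's inequality, applied in each class, gives
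\begin{equation}\label{rosenthal}
\Bigl\|N^{-3/2}\sum_{i<j}(\omega_{ij}-\E\omega_{ij})\Bigr\|_{L^8}
\le\frac C{\sqrt N}\Bigl((N\sqrt\delta)^{1/2}+(N\sqrt\delta)^{1/8}\Bigr)\le2C\delta^{1/4}.
\end{equation}
Taking for $\omega_{ij}$ the increments of the indicators in $F_N$, we get
$$
\E|F_N(t)-F_N(s)|^8\le C|t-s|^2\quad\text{for }|t-s|\ge N^{-2}.
$$
So the linear interpolations $\widetilde F_N$ of $F_N$ along the grid $N^{-2}\mathbb Z$ satisfy Kolmogorov's tightness criterion.

Next take for $\omega_{ij}$ the indicator that $U_i$ and $U_j$ meet in a given cell of the grid. The oscillation of $F_N$ in this cell is at most $6N^{-3/2}\sum_{i<j}\omega_{ij}$. This variable has mean $O(N^{-1/2})$, and by \eqref{rosenthal} its $L^8$-norm is also $O(N^{-1/2})$. There are $O(N^2)$ cells, whence
$$
\E\sup_{s\le T}|F_N(s)-\widetilde F_N(s)|^8=O(N^{-2}).
$$
Thus $\widetilde F_N\to X$ weakly in $C[0,T]$, and \eqref{fclt} follows.

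For order statistics $F_N$ is a normalised sum of independent identically distributed processes. Their covariance function is $r_{\rm ord}$ by Sheppard's formula, so the finite-dimensional distributions converge. Let $\omega_i$ be a function of $U_i$ with $|\omega_i|\le1$ which vanishes unless $U_i$ has a zero in the given interval. Rosenthal's inequality gives the bound \eqref{rosenthal} for $N^{-1/2}\sum_i(\omega_i-\E\omega_i)$, and the rest of the argument is unchanged.

\subsection{Proof of \eqref{gauss.bounds}}
We use Slepian's inequality \cite{Sle62}: for centred Gaussian processes with unit variance, the probability of staying below a level is non-decreasing in the covariance function.

For inversions, $\sum_nnd_n$ is the derivative of $\frac6\pi\arcsin\frac\rho2$ at $\rho=1$, which equals $\nu:=2\sqrt3/\pi$. By \eqref{series} and Jensen's inequality, $r_{\rm inv}(s)\ge e^{-\nu|s|/2}$. The right-hand side is the covariance of $U_1(\nu s)$. By Lemma \ref{l.hyper}, the persistence exponent of this process below $z$ is $\nu\lambda(z)$. Hence $\beta_{\rm inv}(z)\le\nu\lambda(z)$. In particular, $\beta_{\rm inv}(0)\le\sqrt3/\pi<0.552$.

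For the lower bounds note that, for both families,
$$
r(s)\le de^{-|s|/2}+(1-d)e^{-3|s|/2}.
$$
The right-hand side is the covariance of $\sqrt d\,U_1(s)+\sqrt{1-d}\,U_2(3s)$. The process $(U_1(s),U_2(3s))$ is reversible with respect to $\mu$, and its Dirichlet form is $\cE(\psi)+\|\partial_2\psi\|^2$. Introduce the rotated coordinates
$$
y_1:=\sqrt d\,x_1+\sqrt{1-d}\,x_2,\qquad y_2:=-\sqrt{1-d}\,x_1+\sqrt d\,x_2.
$$
By Slepian's inequality and the analogue of \eqref{spec} for this process,
\begin{equation}\label{twodim}
\beta_*(z)\ge\inf\bigl\{\cE(\psi)+\|\partial_2\psi\|^2:\ \psi\in C_c^\infty(\{y_1<z\}),\ \|\psi\|=1\bigr\}.
\end{equation}

Expand $\psi=\sum_{n\ge0}\psi_n(y_1)\mathsf H_n(y_2)$ in orthonormal Hermite polynomials, and write $\lambda=\lambda(z)$. Each $\psi_n$ is supported in $(-\infty,z)$, so $\cE(\psi_n)\ge\lambda\|\psi_n\|^2$. Therefore
$$
\cE(\psi)=\sum_{n\ge0}\Bigl(\cE(\psi_n)+\frac n2\|\psi_n\|^2\Bigr)\ge\lambda+\frac12\sum_{n\ge1}\|\psi_n\|^2.
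$$
We have $\partial_2=\sqrt{1-d}\,\partial_{y_1}+\sqrt d\,\partial_{y_2}$. Projecting on $\mathsf H_0$, we get
$$
\|\partial_2\psi\|^2\ge\bigl\|\sqrt{1-d}\,\psi_0'+\sqrt d\,\psi_1\bigr\|^2.
$$
Fix $\delta\in(0,1/2)$. For real $p$ and $t$ one has $\delta t^2+(p+\sqrt d\,t)^2\ge\delta p^2/(\delta+d)$. Hence
$$
\delta\|\psi_1\|^2+\|\partial_2\psi\|^2\ge\frac{\delta(1-d)}{\delta+d}\|\psi_0'\|^2\ge\frac{2\delta(1-d)\lambda}{\delta+d}\|\psi_0\|^2.
$$
Since $\sum_n\|\psi_n\|^2=1$, these estimates and \eqref{twodim} yield
$$
\beta_*(z)\ge\lambda(z)+\min\Bigl\{\frac{2\delta(1-d)\lambda(z)}{\delta+d},\ \frac12-\delta\Bigr\}>\lambda(z).
$$
For $z=0$, $d=3/\pi$ and $\delta=0.48$ the minimum equals $0.01507\ldots$. So $\beta_{\rm inv}(0)>0.515$, and Theorem \ref{t.gauss} is proved.

\section{Random walks: proof of Theorem \ref{t.rw}}
We may assume that the covariance matrix is the identity. Let $\cC$ be the cone in \eqref{shift}, and fix a point $x_0$ such that the closed unit ball around $x_0$ lies in $\cC$. Then $x_0\in K$, and
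\begin{equation}\label{ball}
y+\ell x_0\in\cC\quad\text{whenever }|y|\le\ell.
\end{equation}
By Zaitsev's theorem \cite{Zai98}, for every $n\ge2$ one can couple $S$ and $B$ so that $\E\exp\{c\max_{j\le n}|S(j)-B(j)|\}\le n^C$, with $c,C>0$ independent of $n$. Put $L:=(\ln n)^2$. Taking into account the oscillations of $B$ on unit intervals, we see that the event
$$
\Omega_n:=\Bigl\{\sup_{t\le n}|S([t])-B(t)|\le L\Bigr\}
$$
satisfies $\pr(\Omega_n^c)=o(n^{-A})$ for every $A>0$. Write $q_n(y)$ for the probability that $y+S(j)\in K$ for all $j\le n$.

Suppose that $\Omega_n$ occurs, that $L\ge|x|$, and that $x+S(j)\in K$ for all $j\le n$. By \eqref{shift} and \eqref{ball}, $2Lx_0+B(t)\in K$ for all $t\le n$. Brownian scaling and \eqref{tail} give
$$
q_n(x)\le\pr\bigl(\tau_{x_0}>n/(4L^2)\bigr)+\pr(\Omega_n^c)=n^{-\theta(K)+o(1)}.
$$
In the same way, on $\Omega_n\cap\{\tau_x>n\}$ the walk started at any point of $x+Lx_0+\cC$ stays in $K$ up to time $n$. Hence
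\begin{equation}\label{deep}
\inf_{y\in x+Lx_0+\cC}q_n(y)\ge\pr(\tau_x>n)-\pr(\Omega_n^c)=n^{-\theta(K)+o(1)}.
\end{equation}

It is left to bring the walk into this set. By Donsker's theorem there are $p>0$ and an integer $\ell_0$ such that
$$
\pr\Bigl(\max_{j\le\ell^2}\bigl|S(j)-2jx_0/\ell\bigr|\le\ell\Bigr)\ge p\quad\text{for all integers }\ell\ge\ell_0.
$$
On this event, by \eqref{ball}, $S(j)+\ell x_0\in\cC$ for $j\le\ell^2$, and $S(\ell^2)-\ell x_0\in\cC$. Assume that ${\rm dist}(x,\partial K)>\ell_0|x_0|$, so that $x':=x-\ell_0x_0\in K$. Then, with probability at least $p$, a walk started in $x'+\ell x_0+\cC$ stays in $x'+\cC\subset K$ for $\ell^2$ steps and arrives in $x'+2\ell x_0+\cC$.

We apply this with $\ell=\ell_0,2\ell_0,4\ell_0,\ldots$. After $O(\ln L)$ doublings the walk started at $x$ is in $x+Lx_0+\cC$ and has not left $K$, with probability at least $p^{O(\ln L)}=n^{-o(1)}$. The Markov property and \eqref{deep} give $q_n(x)\ge n^{-\theta(K)+o(1)}$, which finishes the proof.

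\end{document}
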